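\documentclass{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
{\Large\textbf{Absolute $D_s$ branching ratios and lifetime-independent
$f_{D_s}$ extraction at a muon collider}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We propose to measure the absolute $D_s$ branching ratios and the decay
constant $f_{D_s}$ with the resonant reaction
$\bar\nu_e e^-\to D_s^{*-}\to D_s^-\gamma$ in the neutrino beam of a 10~TeV
muon collider. The photon tags a $D_s$ of known energy, with a peaking
contamination of $0.15\%$. The $D_s\to\tau\nu$ width then follows without the
$D_s$ lifetime as an input. For ten years of data on $3000$~g/cm$^2$, the
statistical and non-instrumental systematic errors on $|V_{cs}|f_{D_s}$ add up
to $0.15\%$. The same errors amount to $0.24\%$ for the projected Super
Tau-Charm Facility, and the latest measurement has a total error of $1\%$.
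The calculation is analytic, and instrumental errors are not evaluated.
\end{abstract}

\section{Introduction}

The leptonic branching ratios of the $D_s$ are known to about
$2\%$~\cite{bes,review}, whereas lattice QCD gives
$f_{D_s}=249.9\pm0.5$~MeV~\cite{flag}. Comparing the two determines
$|V_{cs}|$ or tests the methods used to compute $f_B$ and $f_{B_s}$. This
comparison is limited by experiment.

De~Lellis, Migliozzi and Zucchelli~\cite{dmz} proposed to normalise the
branching ratios to diffractive events at a neutrino factory, in which only a
muon and a short-lived track leave the primary vertex. Their sample has a
$D^-$ contamination of $(3.3\pm0.8)\%$, and they expected errors of $4$~MeV
(statistical) and $5$~MeV (systematic) on $f_{D_s}$. Experiments at $e^+e^-$
colliders have since done better, and the Super Tau-Charm Facility (STCF)
would do better still~\cite{stcf,cheng}. All these determinations need an
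external lifetime to turn a branching ratio into a width.

Here we replace the target nucleus by an atomic electron. Charm is then
produced by annihilation at a fixed energy, which has three consequences. The
contamination is twenty times smaller than in Ref.~\cite{dmz}. The proper time
of each $D_s$ is known even when it decays to neutrinos, so that partial widths
are measured directly. The production rate itself measures the decay constant
of the $D_s^*$.

The reaction is not new. Brdar et al.~\cite{brdar} gave its cross-section.
Choi et al.~\cite{choi} computed its rate at a muon collider and studied it as
a source of tau neutrinos. Charm physics with such beams was discussed in
Ref.~\cite{bigi}. The $D_s^*$ photon has served as part of the tag at the $B$
factories~\cite{belle}, and the double kink of $D_s\to\tau\to X$ is the
signature used by CHORUS and DsTau~\cite{kink}. To our knowledge, the use of
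the resonance to normalise $D_s$ decays and to fix their proper time has not
been proposed before.

Section~\ref{sec:prod} treats the production process, and
Section~\ref{sec:lep} summarises the present and projected knowledge of
$f_{D_s}$. Section~\ref{sec:meth} develops the method and its accuracy.
Particle properties are taken from Ref.~\cite{pdg} unless stated otherwise.

\section{Anti-neutrino induced resonant $D_s^*$ production}
\label{sec:prod}

Let $M_V=2112.2(4)$~MeV be the $D_s^*$ mass, and define $f_V$ by
$\langle0|\bar c\gamma^\mu s|D_s^{*-}\rangle=f_VM_V\epsilon^\mu$. The squared
amplitude for $\bar\nu_ee^-\to D_s^{*-}$, summed over spins, is
$4G_F^2|V_{cs}|^2f_V^2M_V^4$. We average over the electron spin and multiply
by $\pi\delta(s-M_V^2)/s$, where $s=2m_eE$ for a neutrino of energy $E$. This
gives the narrow-width form of the result of Ref.~\cite{brdar}:
\begin{equation}
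\sigma=\sigma_RE_0\,\delta(E-E_0),\qquad
\sigma_R=2\pi G_F^2|V_{cs}|^2f_V^2,\qquad
E_0=\frac{M_V^2}{2m_e}=4365~\mbox{GeV}.
\label{eq:sigma}
\end{equation}
With $|V_{cs}|=0.9735$ and $f_V=273$~MeV, a value consistent with lattice
QCD~\cite{hpqcd,etm}, we have $\sigma_R=2.35\times10^{-38}$~cm$^2$.

Unpolarised muons of energy $E_\mu$ give the angle-integrated $\bar\nu_e$
spectrum
\begin{equation}
\phi(x)=2(1-x)^2(1+2x),\qquad x=E/E_\mu .
\end{equation}
The cross-section per muon decay is therefore $\sigma_R\,g(x_0)$, with
$g(x)=x\phi(x)$ and $x_0=E_0/E_\mu$. For $E_\mu=5$~TeV, $x_0=0.873$ and
$g(x_0)=0.0773$.

This beam energy is well suited to our purpose. It reaches only
$\sqrt s=2.26$~GeV, which is below the $DK$ threshold and below all the
$P$-wave $D_s$ states. Pseudoscalar production is suppressed by $m_e^2/s$.
The only narrow charm resonances produced are thus the $D_s^{*-}$ and the
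Cabibbo-suppressed $D^{*-}$.

Two effects move the energy of the $D_s^*$ away from $E_0$. The first is
radiation from the electron. At leading-logarithmic accuracy the electron
loses a small fraction $\xi$ of its momentum with density~\cite{kf}
\[
\left(1+\tfrac34\eta\right)\eta\,\xi^{\eta-1},\qquad
\eta=\frac{2\alpha}{\pi}\left(\ln\frac{M_V}{m_e}-1\right)=0.034 .
\]
The resonance then requires $E=E_0/(1-\xi)$. Near the end-point the flux
supplies the weight $(1-\xi/\xi_0)^2$ for $\xi<\xi_0=1-x_0=0.127$. Integrating
over $\xi$, we find that the yield is multiplied by $K$ and the mean energy is
raised by $\langle\xi\rangle$, where
\begin{equation}
K=\frac{2\left(1+\frac34\eta\right)\xi_0^{\eta}}{(1+\eta)(2+\eta)}=0.91,
\qquad
\langle\xi\rangle=\frac{\eta\,\xi_0}{3+\eta}=0.14\% .
\end{equation}

The second effect is the motion of the electron in the atom~\cite{atom}. A
velocity $v$ along the beam gives $E=E_0/(1-v)$ and, to first order, the flux
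weight $1+v\,x_0\phi'(x_0)/\phi(x_0)=1-13.1\,v$. The mean relative shift is
$-13.1\langle v^2\rangle$. By the virial theorem,
$\langle v^2\rangle=2\epsilon_A/(3Zm_e)$, where $\epsilon_A$ is the total
electronic binding energy: $1.03$~keV for carbon and $7.89$~keV for silicon.
For three parts of carbon to one of silicon,
$\langle v^2\rangle=3.5\times10^{-4}$ and the shift is $-0.46\%$.

The net correction is
\begin{equation}
\langle E\rangle/E_0-1=(-0.32\pm0.10)\% .
\label{eq:shift}
\end{equation}
The error is an estimate. It covers the error on $M_V^2$, the electron
separation energy in units of $m_e$, and terms of order $\langle v^2\rangle$
without the enhancing factor, each of which is about $0.04\%$.

\section{Leptonic $D_s$ decays}
\label{sec:lep}

For a $D_s$ of mass $M=1968.35(7)$~MeV, the lowest-order leptonic width is
\begin{equation}
\Gamma_l=\frac{G_F^2}{8\pi}\,|V_{cs}|^2f_{D_s}^2\,M\,m_l^2
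\left(1-\frac{m_l^2}{M^2}\right)^2 .
\label{eq:width}
\end{equation}
The radiative corrections to this relation~\cite{qed} are common to all
methods. BESIII assigns them an error of $0.3\%$ on $f_{D_s}$~\cite{bes}. We
leave this error out of every figure below, including those of other authors.

Table~\ref{tab:status} lists the best measurements and projections. With
$1$~ab$^{-1}$, STCF expects statistical errors of $0.30\%$ and $0.24\%$ on the
muonic and tauonic branching ratios~\cite{cheng}, or $0.19\%$ combined. The
lifetime, $501.2\pm2.2$~fs, adds $0.44\%$ to the error on the width. Even a
perfect detector would therefore give $0.48\%$ on the width and $0.24\%$ on
$|V_{cs}|f_{D_s}$. This is the figure we aim to improve.

\begin{table}[htbp]
\centering\small
\begin{tabular}{||l|c|c|c||}
\hline
Determination & Channel & Stat. (\%) & Syst. (\%)\\ \hline\hline
Diffractive proposal~\cite{dmz} & $\mu,\tau$ & 1.4 & 1.7\\ \hline
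BESIII average~\cite{review} & $\mu$ & 0.92 & 0.52\\ \hline
BESIII~\cite{bes} & $\tau$ & 0.77 & 0.61\\ \hline
STCF, simulation~\cite{stcf} & $\mu$ & 0.16 & 0.59\\ \hline
STCF~\cite{cheng}, lifetime error only & $\mu,\tau$ & 0.09 & 0.22\\ \hline
\end{tabular}
\caption{Relative errors on $|V_{cs}|f_{D_s}$. The simulation study used an
older and less precise lifetime.}
\label{tab:status}
\end{table}

\section{Direct measurement of $D_s$ partial widths and of $f_{D_s}$}
\label{sec:meth}

We consider a long, light tracking target in a dipole field, made of thin
carbon plates and silicon sensors in the mass ratio $3:1$. It has two sections
of equal mass, with mean densities of $0.1$ and $0.2$~g/cm$^3$, which differ
only in the spacing of the plates. Photon energies are measured to a few per
cent from conversions in the target.

A straight-line fit to $n$ hits of spacing $d$ and resolution $\sigma_x$ has
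the angular error $\sigma_x\sqrt{12}/(d\sqrt{n(n^2-1)})$. We require
$5.5~\mu$rad on a $10$~cm segment, which is obtained with 20 planes of
$0.7~\mu$m resolution or with 40 planes of $1~\mu$m. Multiple scattering of a
4~TeV track over 30~cm is only about $1~\mu$rad. The hit resolution is at the
limit of silicon technology~\cite{boronat}, and no tracker of this precision
and size exists at present.

\subsection{Event yield and flux at a muon collider}

According to Ref.~\cite{choi}, $1.8\times10^{18}$ $\bar\nu_e$ per year cross a
forward detector of half-aperture $0.26$~mrad. We take ten years, so that
$N_\nu=1.8\times10^{19}$. A target of column density $X$ holds
$3.0\times10^{23}$ electrons per gram, and the number of $D_s^{*-}$ is
\begin{equation}
N_V=N_\nu\,(3.0\times10^{23}~\mbox{g}^{-1})\,X\,\sigma_R\,g(x_0)\,K
=9.0\times10^{6}\,\frac{X}{1000~\mbox{g/cm}^2}\, .
\label{eq:yield}
\end{equation}
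We give results for $X=1000$ and $3000$~g/cm$^2$, which correspond to lengths
of $75$ and $225$~m. Both are much larger than the $43$~g/cm$^2$ fiducial
volume of Ref.~\cite{choi}. At $E_\mu=5.4$~TeV, still below the $DK$
threshold, the yield per decay would double.

\subsection{Kinematical selection: the photon tag}

The $D_s^{*-}$ decays to $D_s^-\gamma$ with a branching ratio of $93.6\%$. Let
$\omega$ be the photon energy and $\theta_\gamma$ its angle to the $D_s$ track.
The $D_s$ energy is $E_D=E_0-\omega$. Expanding twice the product of the two
four-momenta at small angle gives
\begin{equation}
q^2\equiv\omega\left(\frac{M^2}{E_D}+E_D\,\theta_\gamma^2\right)
=M_V^2-M^2=0.587~\mbox{GeV}^2 .
\label{eq:tag}
\end{equation}
We select events in which a single charged track starts in the target and a
photon satisfies Eq.~(\ref{eq:tag}) within $10\%$. Atomic motion smears $q^2$
by no more than about $2\%$ (r.m.s.).

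The tag uses no information on the $D_s$ decay. Since the $D_s$ has spin zero,
its decay mode, proper time and rest-frame decay angles are all independent of
the photon. Once an event is tagged, Eq.~(\ref{eq:tag}) gives $E_D$ from
$\theta_\gamma$ alone, so the calorimetric energy scale is not needed. The
Lorentz factor $\gamma=E_D/M$ has mean $2072$, and the mean decay length is
$31$~cm.

The $D_s^*$ is produced with unit helicity, so the photon distribution in its
rest frame is $\frac38(1+\cos^2\theta^*)$. The range $|\cos\theta^*|<0.8$
contains $73\%$ of the decays and corresponds to $57<\omega<517$~GeV. We
assume an overall tag efficiency of $50\%$.

\subsection{Topology of resonant charm events and background}

Consider a charged daughter emitted isotropically, with rest-frame velocity
$\beta$ and $u=\beta/\sqrt{1-\beta^2}$. For $\gamma\gg1$ its kink angle obeys
$\gamma\theta=\beta\sin\theta^*/(1+\beta\cos\theta^*)$. Put $\tan\chi=a$ and
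$\sin\psi=\sin\chi/\beta$. The condition $\gamma\theta>a$ becomes
$\sin(\theta^*-\chi)>\sin\psi$, that is $\chi+\psi<\theta^*<\chi+\pi-\psi$.
Its probability is
\begin{equation}
P(a)=\cos\chi\cos\psi=\frac{\sqrt{1-a^2/u^2}}{1+a^2}\qquad(a\le u).
\label{eq:kink}
\end{equation}

For $D_s\to\tau\nu$, $u=(M^2-m_\tau^2)/(2Mm_\tau)=0.1025$, and the largest
kink is $49~\mu$rad. We require $\gamma\theta>a_c=0.6u$, or
$\theta>30~\mu$rad, followed by the $\tau$ decay vertex at a distance greater
than $\ell=10$~cm. The cut is $3.9$ times the resolution when both segments
have the minimal length. The acceptance is
\begin{equation}
\begin{split}
A&=\frac12\int_{\chi+\psi}^{\chi+\pi-\psi}\!d\theta^*\sin\theta^*
\exp\left[-\frac{\ell}{\lambda_\tau(1+\beta\cos\theta^*)}\right]\\
&\simeq P(a_c)\,e^{-\ell/\lambda_\tau}=0.797\times0.576=0.46,
\end{split}
\label{eq:acc}
\end{equation}
where $\lambda_\tau=\gamma\sqrt{1+u^2}\,c\tau_\tau=18.1$~cm. It contains no
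hadronic input, and every $\tau$ decay mode is accepted. The cuts are chosen
to make it stationary under a change of the energy scale. At fixed laboratory
cuts,
\begin{equation}
\frac{\partial\ln A}{\partial\ln\gamma}\simeq
\frac{\ell}{\lambda_\tau}-\frac{a_c^2}{u^2-a_c^2}-\frac{2a_c^2}{1+a_c^2}
=0.55-0.56-0.01=-0.02 .
\label{eq:stat}
\end{equation}

Equation~(\ref{eq:kink}) also controls the one-prong decays lost from the
inclusive count, since $1-P(a)=a^2[1+1/(2u^2)]+O(a^4)$. At $a=a_c$ the loss is
$0.4$--$0.6\%$ for daughters with $u\ge1$. To order $a_c^2$ it equals the
number of kinks observed between $a_c$ and $\sqrt2a_c$, whatever the mixture
of modes. It can thus be corrected from the data.

We now turn to the background. Diffractive and deep-inelastic charm events
have a charged lepton or further tracks at the primary vertex, and are
rejected. Photons from $D^{*-}\to D^-\pi^0$ have less than $91$~MeV in the $D$
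rest frame. They give $q^2\lesssim0.42$~GeV$^2$ and fail the tag. The decay
$D^{*-}\to\bar D^0\pi^-$ gives no photon at the primary vertex.

By Section~\ref{sec:prod}, the only narrow peaking background left is
$D^{*-}\to D^-\gamma$. We assume that the tag does not reject it at all. The
$D^*$ resonance lies at $x=0.791$, where $g=0.179$. With
$f_{D^*}/f_V=0.83$~\cite{etm} and $BR(D^{*-}\to D^-\gamma)=(1.6\pm0.4)\%$, the
contamination is
\begin{equation}
\begin{split}
r&=\left|\frac{V_{cd}}{V_{cs}}\right|^2\frac{f_{D^*}^2}{f_V^2}\,
\frac{g(0.791)}{g(0.873)}\,
\frac{BR(D^{*-}\to D^-\gamma)}{BR(D_s^{*-}\to D_s^-\gamma)}\\
&=0.0534\times0.69\times2.31\times0.0171=(0.15\pm0.04)\% .
\end{split}
\label{eq:r}
\end{equation}

There is also a continuum of radiative leptonic events and light hadrons. Its
main component should be a pion that interacts near the primary vertex. The
parton-model cross-section $G_F^2s/\pi$ gives $16$ light-hadron events per
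$D_s^*$. Suppose that a third are one-prong, that a tenth of those have a
photon in the tag window, and that $15\%$ interact within the first $1.35$~m.
The continuum is then of order $20\%$ of the inclusive signal. This is only an
order-of-magnitude estimate, and the continuum has to be measured. It does not
peak in $q^2$, it is nearly flat in flight length, and it is proportional to
the target density.

\subsection{Description of the method}

Each tagged track has a known proper time $t=L/(\gamma c)$ at flight length
$L$. A $D_s$ disappears either by decaying, at the rate $\Gamma$, or by
interacting in the target, at an unknown rate $\Gamma_{abs}$. Out of $N_0$
tags, $N_0e^{-\kappa t}$ mesons are in flight at time $t$, where
$\kappa=\Gamma+\Gamma_{abs}$. In a window $t_1<t<t_2$, the number that
disappear and the number that decay to a mode $f$ are
\begin{equation}
N_{end}=N_0\left(e^{-\kappa t_1}-e^{-\kappa t_2}\right),\qquad
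N_f=\frac{\Gamma_f}{\kappa}\,N_{end}.
\end{equation}
This is the usual relation for competing rates. It gives
\begin{equation}
\Gamma_f=\kappa\,\frac{N_f}{N_{end}} .
\label{eq:master}
\end{equation}
All three factors are measured in the tagged sample: $\kappa$ is the slope of
the distribution of track ends. The flux, $f_V$, the tag efficiency and the
$D_s$--nucleus cross-section drop out, and no external lifetime is used. For
$f=\tau\nu$, $N_f$ is the number of double kinks divided by $A$. The two
sections of the target are combined by replacing $N_{end}/\kappa$ with
$\sum_iN_{end,i}/\kappa_i$.

The inclusive count does not require the small $D_s\to\tau$ kink to be seen.
In these events we take the $\tau$ decay as the end of the track. Convolving
the two exponentials gives the distribution to be fitted,
\begin{equation}
\frac{dN}{dt}=N_0\left[(\kappa-\Gamma_\tau)\,e^{-\kappa t}
+\Gamma_\tau\left\langle\frac{\kappa'\,(e^{-\kappa t}-e^{-\kappa't})}
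{\kappa'-\kappa}\right\rangle\right].
\end{equation}
Here $\Gamma_\tau$ is the $D_s\to\tau\nu$ width and
$\kappa'=\gamma/(\gamma_\tau\tau_\tau)$. The average is over
$\gamma_\tau/\gamma$, which is uniform between $m_\tau/M$ and $M/m_\tau$. The
second term has known shape and a weight of $5\%$, and we neglect its effect
on the errors.

Absolute branching ratios also require $\Gamma$. Since $\Gamma_{abs}$ is
proportional to the density, the slopes in the two sections give
\begin{equation}
\Gamma=2\kappa_1-\kappa_2,\qquad BR_f=\Gamma_f/\Gamma .
\label{eq:br}
\end{equation}
Interactions therefore need not be told apart from decays in the
normalisation. A common error on $\gamma$ cancels in $BR_f$.

\subsection{Measurement accuracy at a muon collider}

We choose $\Gamma t_1=0.32$ and $\Gamma(t_2-t_1)=4$, that is, flight lengths
between about $10$ and $135$~cm. Consider a component of slope $k\Gamma$. Its
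fraction in the window, and its mean time after $t_1$ in units of $1/\Gamma$,
are
\begin{equation}
W(k)=e^{-0.32k}\left(1-e^{-4k}\right),\qquad
\mu(k)=\frac1k-\frac{4}{e^{4k}-1}.
\end{equation}
For the signal $W(1)=0.713$ and $\mu(1)=0.925$, and the variance of the time
is $-\mu'(1)=0.696$. The maximum-likelihood slope then has the relative error
$\delta_\kappa=1.2/\sqrt{N_{end}}$.

For $X=3000$~g/cm$^2$ there are $1.26\times10^7$ tags, and
$N_{end}=9.0\times10^6$, so that $\delta_\kappa=0.04\%$. We take
$BR(D_s\to\tau\nu)=5.37\%$~\cite{bes} and allow for a $5\%$ loss by
absorption, as for a pion. This leaves $2.1\times10^5$ double kinks and a
statistical error of $0.22\%$ on $\Gamma_\tau$. For $X=1000$~g/cm$^2$ the
error is $0.38\%$.

Four systematic errors on $|V_{cs}|^2f_{D_s}^2$ are independent of the quality
of the detector.
\begin{enumerate}
\item \emph{Contamination.} The $D^-$ has a mean decay length of $61$~cm, so
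$k=0.51$, $W=0.739$ and $\mu=1.363$. It raises $N_{end}$ by $1.04\,r$. The
fitted slope matches the mean time, so it falls by
$1.04\,r\,(1.363-0.925)/0.696=0.65\,r$. The total correction is
$1.69\,r=(0.25\pm0.07)\%$.
\item \emph{Energy scale.} The slope $\kappa$ is proportional to the assumed
$\gamma$, while $A$ is insensitive to it by Eq.~(\ref{eq:stat}).
Equation~(\ref{eq:shift}) gives $0.10\%$.
\item \emph{The $\tau$ lifetime.} Its error of $0.17\%$ enters $A$ with the
coefficient $\ell/\lambda_\tau=0.55$, and gives $0.10\%$.
\item \emph{Masses.} The logarithmic derivatives of Eq.~(\ref{eq:width}) with
respect to $M$ and $m_\tau$ are $9.5$ and $-8.8$~GeV$^{-1}$. Those of $A$,
through $u$, are $2.8$ and $-3.1$~GeV$^{-1}$. Mass errors of $0.07$ and
$0.09$~MeV then give $0.14\%$.
\end{enumerate}
Their sum in quadrature is $0.21\%$. For $X=3000$~g/cm$^2$ the width term
$|V_{cs}|^2f_{D_s}^2$ is thus known to $0.31\%$, and
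\begin{equation}
\frac{\delta(|V_{cs}|f_{D_s})}{|V_{cs}|f_{D_s}}
=0.11\%\,|_{stat}\oplus0.11\%\,|_{sys}=0.15\% .
\label{eq:result}
\end{equation}
This is about $0.4$~MeV on $f_{D_s}$. For $X=1000$~g/cm$^2$ the total is
$0.22\%$.

For the branching ratios, the mean slope exceeds $\Gamma$ by
$\frac32(\kappa_2-\kappa_1)$. The extrapolation in Eq.~(\ref{eq:br}) therefore
adds a statistical error of $3\delta_\kappa=0.12\%$. The contamination
contributes $0.04\%$. For $\tau\nu$ the errors on $A$ from items 3 and 4 are
added. Table~\ref{tab:br} shows the results. For the muonic mode STCF would
remain statistically superior.

\begin{table}[htbp]
\centering\small
\begin{tabular}{||l|c|c|c||}
\hline
Quantity & Present error (\%) & Stat. (\%) & Syst. (\%)\\ \hline\hline
$BR(D_s\to\tau\nu)$ & 1.9~\cite{bes} & 0.25 & 0.11\\ \hline
$BR(D_s\to\mu\nu)$ & 2.1~\cite{review} & 0.67 & 0.04\\ \hline
$BR(D_s\to KK\pi)$ & 1.5~\cite{beshad} & 0.24 & 0.04\\ \hline
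$D_s$ lifetime & 0.44~\cite{pdg} & 0.13 & 0.10\\ \hline
\end{tabular}
\caption{Counting errors and non-instrumental systematic errors for
$X=3000$~g/cm$^2$. An identification efficiency of $50\%$ is assumed for
$\mu\nu$ and $KK\pi$.}
\label{tab:br}
\end{table}

Equation~(\ref{eq:result}) omits instrumental errors, which cannot be
evaluated without a detector simulation. We see four, each with a control
sample.
\begin{itemize}
\item Overlap between the photon and the decay products can make the tag
depend on the decay mode. As the two are independent, this can be measured by
exchanging photons between events.
\item The continuum must be subtracted with the sidebands in $q^2$ and $t$.
\item Resolution smears the cuts in Eq.~(\ref{eq:acc}). This can be calibrated
by imposing the known kink on the hits of straight muon tracks.
\item Scattering or badly measured hits can fake the first kink. The rate is
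measured on reconstructed $D_s\to KK\pi$ decays, whose mass excludes a $\tau$,
and on kinks beyond the end-point $\gamma\theta=u$.
\end{itemize}
If these add up to a relative error $\delta$ on $\Gamma_\tau$, the error on
$|V_{cs}|f_{D_s}$ is $\frac12\sqrt{(0.31\%)^2+\delta^2}$. The corresponding
expression for STCF is $\frac12\sqrt{(0.48\%)^2+\delta^2}$. At equal
instrumental error the present method is therefore the more precise. It
improves on a perfect STCF detector if $\delta<0.36\%$, and on the simulated
STCF result in Table~\ref{tab:status} if $\delta<1.1\%$. The advantage at equal
$\delta$ would disappear if the $D_s$ lifetime were measured elsewhere to
$0.24\%$.

Finally, Eqs.~(\ref{eq:sigma}) and~(\ref{eq:yield}) turn the yield into a
measurement of $|V_{cs}|f_V$. The present value, from
$D_s^*\to e\nu$~\cite{besstar}, has a statistical error of about $25\%$ and
needs the $D_s^*$ total width from theory. The yield requires neither that
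width nor the double kink. Even the $43$~g/cm$^2$ detector of Ref.~\cite{choi}
would contain about $2\times10^4$ $KK\pi$ decays in ten years. Their branching
ratio contributes $1.5\%$ to the error on the rate. The mass $M_V$ contributes
$0.5\%$, since $d\ln g/d\ln x=-12$ at $x_0$. If the counting error, the flux at
$x_0$, the efficiency and the QED correction each contribute $1\%$, the error
on $|V_{cs}|f_V$ is $1.3\%$.

\section{Conclusions}

The neutrino beam of a 10~TeV muon collider reaches the $D_s^*$ resonance on
atomic electrons but no heavier charm resonance. A single track and a photon
then identify a $D_s$ of known energy. The peaking contamination is
$(0.15\pm0.04)\%$, compared with $(3.3\pm0.8)\%$ for the diffractive method.

The known boost makes partial widths directly measurable, independently of the
flux, of absorption in the target and of any external $D_s$ lifetime. For ten
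years on $3000$~g/cm$^2$, the statistical and non-instrumental errors on
$|V_{cs}|f_{D_s}$ total $0.15\%$. This is below the $0.24\%$ that statistics
and the present lifetime allow at STCF. The production rate would also
determine $|V_{cs}|f_{D_s^*}$ at the per-cent level.

These figures are projections for a detector that has still to be designed.
Whether its instrumental errors can be held to a few per mille must be settled
by simulation. Making full use of the measured width will also require more
precise radiative corrections to Eq.~(\ref{eq:width}).

\end{document}
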